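# Critical ramp time for non-solitary wave response of strongly nonlinear weakly dissipative granular chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Recent experiments showed that a short ramp of the incoming pulse generates a train of solitary waves in an uncompressed granular chain, while a long ramp generates a shock-like stress wave. The critical ramp time was conjectured to be a few solitary wave durations. This paper gives a rigorous criterion for the discrete chain with viscous contacts, for any shape of the load and any contact exponent above one. The critical time is of order $m/\mu$, where $m$ is the particle mass and $\mu$ is the damping coefficient. For a ramp time $T$, the solitary wave content of the response is at most of order $m/(\mu T)$. Conversely, for long ramps and weak damping, a response of bounded amplitude departs in mean square from every shock-like profile by at least a constant times $\min(1,m/(\mu T))$. Thus the conjectured criterion fails as the damping becomes weak, and no long ramp gives a shock-like response in a lossless chain. We also find the sharp asymptotic lower bound on the energy dissipated by a shock-like wave, and explicit bounds for a piston with an arbitrary ramp. For the chain used in the experiments, $m/\mu\approx340$ microseconds.

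## Introduction

The study of waves in nonlinear lattices began with weakly anharmonic chains [1] and their solitons [2]. An uncompressed granular chain lies outside that theory, because its contact force has no linear term. Nesterenko [3] showed that this "sonic vacuum" carries strongly nonlinear solitary waves, and Lazaridi and Nesterenko [4] observed an impact splitting into a train of them. Hasan and Nemat-Nasser [5] estimated the number and amplitudes of these waves for lossless chains under loads with finite rise time.

Chiu and Nesterenko [6] found a different response when a soft particle was placed under the striker. The ramp time increased from 30 to 250 microseconds, and the pulse crossed 131 particles as a shock-like wave with small oscillations. They attributed the change to the ramp rather than to dissipation. They suggested that a ramp of a few solitary wave durations is critical in weakly dissipative chains generally. A quantitative criterion was left open, and the model of Wang and Nesterenko [7] was proposed for finding it.

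Two lines of earlier work are close to this question.

(a) *Stationary shocks.* Herbold and Nesterenko [8] and James [9] studied the transition from oscillatory to monotonic profiles by long wave approximations and simulations. The jump conditions for stationary fronts, which exclude them in a lossless Hertzian chain, are given in [9], [10]. Herrmann, James and Matthies [11] proved that monotonic fronts exist at large damping. A stationary wave has no memory of the ramp.

(b) *Continuum limits.* Lax [12] discussed the oscillations that replace shocks in dispersive difference schemes. Assuming a uniform bound on the deformations, Blanc and Josien [13] proved that a lossless nonlinear chain does not converge to an entropy solution containing a shock. They expected the same for other weak solutions.

This article treats the nonstationary problem with damping. We do not assume that the wave is stationary, that it approximates an entropy solution, or that it contains a shock. We prove that any sufficiently regular wave entering a sonic vacuum must begin with a jump and must dissipate a definite energy. A weakly damped chain can dissipate this energy only by oscillating, which leads to the time $m/\mu$.

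## Theory

### Model

Particles $n=1,2,\dots$ have mass $m$, displacements $u_n$ and velocities $v_n$. At $t=0$ they are at rest and touch without compression. Particle 0 is the loaded end. Its displacement is an arbitrary Lipschitz function with $u_0(0)=0$, so any striker and any soft layer are allowed. With $r_n=u_{n-1}-u_n$ and the compression $y_n=\max(r_n,0)$, the equations are

$$m\dot v_n=G_n-G_{n+1},\qquad G_n=Ay_n^{\alpha}+\mu\dot y_n,\qquad \alpha>1,\quad\mu\ge0. \tag{1}$$

For $\alpha=3/2$ this is the model of [7] with equal masses and without gravity. The viscous force acts only in closed contacts. A *motion* is any solution with absolutely continuous velocities that satisfies (1) almost everywhere. The chain is either finite, with a free or fixed far end, or semi-infinite with finite energy.

Let $F_*$ be a reference force, such as the amplitude of the incoming pulse, and put

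$$r_*=(F_*/A)^{1/\alpha},\qquad \tau=(mr_*/F_*)^{1/2},\qquad v_*=r_*/\tau .$$

A stationary shock with force $F_*$ has particle velocity $v_*$ and advances one particle in time $\tau$, as in Eq. (2) of [6]. The duration of a solitary wave with this amplitude is a fixed multiple of $\tau$. For a ramp time $T$, define

$$N=\frac T\tau,\qquad \gamma=\frac{\mu\tau}{m},\qquad \Lambda=\gamma N=\frac{\mu T}{m},\qquad \beta=\frac{2(\alpha+1)}{\alpha-1}. \tag{2}$$

For Hertzian contacts $\beta=10$. We assume $\gamma\le1$ and, for convenience, that $N$ is an integer. We observe the contacts $1\le n\le N$ during $0\le t\le T$, in a chain with at least $N$ particles. By renumbering, this can be any stretch of a longer chain.

From now on $m=A=F_*=1$, so $T=N$. The impulse, work and dissipated energy at contact $n$ are

$$p_n=\int_0^tG_n\,dt',\qquad w_n=\int_0^tG_nv_n\,dt',\qquad d_n=\gamma\int_0^t\dot y_n^2\,dt'.$$

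With $V(y)=y^{\alpha+1}/(\alpha+1)$, Eq. (1) gives

$$p_n-p_{n+1}=v_n,\qquad w_n-w_{n+1}=\tfrac12v_n^2+V(y_{n+1})+d_{n+1}. \tag{3}$$

Since $w_n$ is the energy stored or dissipated from particle $n$ onward, $w_n\ge0$. The input work is $W=\int_0^TG_1v_0\,dt$.

### Two measures of the response

Fix $K\ge1$ and $M>0$. A motion is *$K$-bounded* if $y_n\le K$ for $1\le n\le N$ and $|v_n|\le K$ for $0\le n\le N$, during $0\le t\le T$. Define

$$\rho=\frac1{N^2}\sum_{n=1}^N\inf_g\int_0^T(y_n-g)^2dt,\qquad R=\frac1{N^2}\sum_{n=1}^N\int_0^T\dot y_n^2\,dt. \tag{4}$$

The infimum is over functions $g(t)$ of total variation at most $M$, chosen separately for each contact. For $M=2JK$ these include all profiles of height at most $K$ with up to $J$ humps, with or without jumps. We call $\rho$ the *ripple*. A response is *shock-like* if it is $K$-bounded and its ripple is small.

The quantity $R$ measures the *solitary wave content*. Indeed, the lossless equations are invariant under $u\to\lambda u$, $t\to\lambda^{(1-\alpha)/2}t$. So for a solitary wave the time average of $\sum_n\dot y_n^2$ is a positive multiple of its energy, and the multiple does not depend on the amplitude. A train that carries energy of order $N$ through the observed stretch therefore has $R$ of order one.

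Below, $C$ denotes constants depending only on $\alpha$, $K$ and $M$.

### Results

**Theorem 1 (critical ramp time).**

(a) *Every motion satisfies $\Lambda R\le W/N$.*

(b) *There are $\delta,c_0>0$, depending only on $\alpha,K,M$, with the following property. If a motion is $K$-bounded, $p_1(T)\ge N/K$, $N\ge1/\delta$ and $\gamma\le\delta$, then*

$$\rho\ \ge\ c_0\min\Big(1,\frac{m}{\mu T}\Big). \tag{5}$$

(c) *If in addition $\rho\le\delta$, then $\mu>0$ and*

$$c_0\,\frac m{\mu T}\ \le\ R\ \le\ C\,\frac m{\mu T}. \tag{6}$$

For $\mu=0$ the minimum in (5) equals one. The condition on $p_1(T)$ says only that the ramp delivers an impulse of order $F_*T$. Parts (b) and (c) rest on the following bound for $\Lambda R$, which is the mean energy dissipated per contact.

**Theorem 2 (energy loss in a shock-like wave).** *Consider a sequence of $K$-bounded motions with $N\to\infty$ and $\rho\to0$. Suppose that $\liminf p_{\lceil XN\rceil}(T)/N>0$ for some $0<X\le1$. Then*

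$$\liminf\Lambda R\ \ge\ X^{\beta+1}/\beta. \tag{7}$$

A stationary shock with force $F_*$ crosses the whole stretch and loses $\frac12-\frac1{\alpha+1}=\frac1\beta$ per contact. Thus (7) with $X=1$ has exactly the constant of a stationary shock.

The last result is explicit and requires neither a long ramp nor an amplitude bound.

**Theorem 3 (piston with an arbitrary ramp).** *Let the chain be semi-infinite, let $v_0(t)=1$ after a ramp of any shape and duration, and suppose that all $G_n\ge0$. Then*

$$B:=\sup_n\Big[\sup_tV(y_n)+d_n(\infty)\Big]\ \ge\ \tfrac12. \tag{8}$$

*In particular, for $\mu=0$ the supremum of the force is at least $\big(\frac{\alpha+1}2\big)^{\alpha/(\alpha+1)}F_*$, which exceeds $1.14F_*$ for Hertzian contacts. If $v_0\le1$ and every $r_n$ is nondecreasing and at most one, then $\gamma\ge1/\beta$.*

### Ripple controls dissipation

**Lemma.** *Every $K$-bounded motion satisfies $R\le C(\rho+1/N)$.*

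*Proof.* Put $Q=N^2R$. All $G_n$ and $\dot r_n$ in the observed stretch are bounded by $C$, so contacts 1 and $N$ contribute at most $CN$ to $Q$. For $2\le n\le N-1$ we have $\dot y_n^2=\dot y_n\dot r_n$ almost everywhere, and therefore

$$\int_0^T\dot y_n^2\,dt=-\int_0^Ty_n\ddot r_n\,dt+O(1). \tag{9}$$

Insert $\ddot r_n=\dot v_{n-1}-\dot v_n$ and sum by parts in $n$. This gives

$$\sum_{n=1}^{N-1}\int_0^T(y_n-y_{n+1})(G_n-G_{n+1})\,dt\le Q+CN.$$

The viscous part of each integral equals $\frac\gamma2(y_n-y_{n+1})^2$ at $t=T$, which is nonnegative. Since $|y_n^\alpha-y_{n+1}^\alpha|\le C|y_n-y_{n+1}|$, we obtain

$$\sum_{n=1}^{N-1}\int_0^T(y_n^\alpha-y_{n+1}^\alpha)^2dt\le C(Q+N).$$

By (1) and $\gamma\le1$, the sums $\sum\int\dot v_n^2$ and $\sum\int\ddot r_n^2$ obey the same bound.

Choose $g_n$ attaining each infimum in (4) to within $1/N$. Truncation lets us assume $0\le g_n\le K$. Integration by parts gives $\int g_n\ddot r_n\,dt=O(1)$, so $y_n$ may be replaced by $y_n-g_n$ on the right of (9). The Cauchy–Schwarz inequality yields

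$$Q\le C(N^2\rho+1)^{1/2}(Q+N)^{1/2}+CN.$$

Hence $Q\le C(N^2\rho+N)$. ∎

### Proof of Theorem 2

We magnify the wave at a typical point of its front, as is usual for functions of bounded variation [14]. Identities (12) and (13) below are discrete versions of the div–curl identities of compensated compactness [15].

**Step 1. The limiting wave.** Pass to a subsequence along which $\Lambda R$ tends to its lower limit. Put $x=n/N$ and $s=t/N$. Regard the lattice quantities as functions on the unit square, constant in $x$ on each cell, and divide $p$, $u$ and $w$ by $N$.

Energy balance gives $\sum_{n\le N}d_n(T)\le W\le CN$. The viscous force $\gamma\dot y$ therefore has mean square at most $C/N$. Consequently $G$ differs by $o(1)$ in $L^2$ from $g^\alpha$, where the $g_n$ are chosen as in the Lemma. The variation of $g^\alpha$ in $s$ is at most $C$.

By (3), the functions $p$ are uniformly Lipschitz, up to steps of size $O(1/N)$, so a subsequence converges uniformly. The running average $[p(x,s+h)-p(x,s)]/h$ then converges for each $h$, and it differs from $G$ in $L^1$ by at most $Ch+o(1)$. Thus $G$, $y^\alpha$ and $g^\alpha$ converge in $L^2$ to one bounded function $F\ge0$. By lower semicontinuity of the variation, $F(x,\cdot)$ has bounded variation for almost every $x$. We take it right-continuous in $s$.

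Along a further subsequence, $v$ and $v^2$ have weak-star limits $\bar v$ and $\kappa\ge\bar v^2$. The measures with mass $d_n(T)/N$ at $n/N$ converge to a measure $D$ on $[0,1]$, of total mass $\lim\Lambda R$. By Helly's theorem, the functions $w$ converge pointwise. The limit, also denoted by $w$, is nonnegative, nonincreasing in $x$, Lipschitz in $s$, and zero at $s=0$. From (3), in the sense of distributions,

$$w_s=F\bar v,\qquad -w_x\ \ge\ e:=\tfrac12\kappa+V(F^{1/\alpha}). \tag{10}$$

Define the arrival time

$$\sigma(x)=\sup\{s\in[0,1]:\ w(x,\cdot)=0\text{ on }[0,s]\}.$$

It is nondecreasing. In the region $s<\sigma(x)$, Eq. (10) gives $e=0$. There the lattice quantities $G$ and $v$ tend to zero in $L^2$, and so do their time integrals $p$, $u$ and $w$.

Call $x$ *reached* if $\sigma(x)<1$. Every $x<X$ is reached. Otherwise $F$ would vanish almost everywhere to the right of $x$, and the continuous limit of $p$ would vanish at $(X,1)$, contrary to the hypothesis.

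**Step 2. The front is a jump.** At a reached point put $\Phi(x)=F(x,\sigma(x))$. Let $\omega_h(x)$ be the supremum of $|F(x,s)-\Phi(x)|$ over $\sigma(x)\le s<\min(\sigma(x)+h,1)$. Then $\omega_h\to0$ almost everywhere as $h\to0$.

Since $\sqrt{2\kappa V}\le\kappa/2+V$,

$$|F\bar v|\le c(F)\,e,\qquad c(F)=\sqrt{\tfrac{\alpha+1}2}\;F^{(\alpha-1)/(2\alpha)}.$$

The sonic vacuum enters through $c(0)=0$. Take reached points $x_1<x_2$ with $\sigma(x_1)+h<1$ and $x_2-x_1\le h^2$. On $[x_1,x_2]$ define the Lipschitz curve

$$\theta(x)=\sigma(x_1)+\int_{x_1}^x\frac{dx'}{c(\Phi+\omega_h)+h}.$$

We have $\theta(x)\le\sigma(x_1)+h\le\sigma(x)+h$. Below this curve, therefore, $F\le\Phi+\omega_h$, and (10) gives $w_x+\theta'w_s\le0$.

Extend $w$ by zero to $s<0$, and test this inequality with nonnegative functions of the form $\phi(x,s-\theta(x))$. It follows that $w(x,\theta(x)+z)$ is nonincreasing in $x$ for $z<0$, up to a null set. This function is at most $w(x_1,\theta(x)+z)$, which tends to zero as $x\downarrow x_1$. Hence $w=0$ below the curve, and $\sigma(x_2)\ge\theta(x_2)$.

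Differentiating, we find $\sigma'\ge1/[c(\Phi+\omega_h)+h]$ almost everywhere on the set where $\sigma+h<1$. A monotone function has a finite derivative almost everywhere. Letting $h\to0$ along a sequence shows that $\Phi>0$ and $0<\sigma'<\infty$ at almost every reached point.

**Step 3. Magnification.** Almost every reached point $x_0$ has the following properties:

- $\Phi(x_0)>0$, and $a=\sigma'(x_0)$ is positive and finite.
- The distribution function of $D$ has a finite derivative $D'(x_0)$.
- It is a Lebesgue point of $\Phi$ and of every $\omega_{1/j}$, and $\omega_{1/j}(x_0)\to0$.

Fix such a point, and write $\Phi=\Phi(x_0)$ and $Y=\Phi^{1/\alpha}$. Introduce

$$x=x_0+h\xi,\qquad s=\sigma(x_0)+h\eta,\qquad H=\{\eta>a\xi\},\qquad \ell=\max(\eta-a\xi,0).$$

These properties imply that $F\to\Phi\mathbf 1_H$ locally in $L^2$ as $h\to0$.

Return to the lattice, and choose $h=h(N)\to0$ slowly by a diagonal argument. The new lattice spacing $\varepsilon=1/(Nh)$ then tends to zero. Divide the original $p,u,w$ by $Nh$. The choice of $h$ ensures that:

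- $G$ and $y^\alpha$ tend to $\Phi\mathbf 1_H$ locally in $L^2$.
- $p$, $u$ and $w$ tend to zero locally in $L^1$ on $\{\eta<a\xi\}$.
- For every bounded interval $I$, $\limsup\varepsilon\sum_{\xi_n\in I}d_n(T)\le D'(x_0)|I|$.

Since $p_\eta=G$, we get $p\to\Phi\ell$. By (3), $v$ converges weakly to $b\mathbf 1_H$, where $b=a\Phi$. The relations $u_\eta=v$ and $w_\eta=Gv$ now give

$$p\to\Phi\ell,\qquad u\to b\ell,\qquad w\to\Phi b\ell. \tag{11}$$

These limits are locally uniform. Indeed, the functions are uniformly Lipschitz in $\eta$ and their limits are continuous, while $p+K\xi$, $u+K\xi$ and $-w$ are nondecreasing along the lattice.

**Step 4. The jump conditions.** Let $\kappa$ now denote a weak-star limit of $v^2$ in the magnified variables. Put $\tilde G_n=G_n-\Phi$. In the original variables, Eqs. (1) and (3) give two exact identities:

$$\frac d{dt}(u_nv_n)+u_{n+1}G_{n+1}-u_nG_n=v_n^2-y_{n+1}G_{n+1}, \tag{12}$$

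$$\frac d{dt}(w_nv_n)+w_{n+1}\tilde G_{n+1}-w_n\tilde G_n=G_nv_n^2-\Big[\tfrac12v_n^2+V(y_{n+1})+d_{n+1}\Big]\tilde G_{n+1}. \tag{13}$$

We pass to the limit with a smooth test function $\chi$ compactly supported in $H$.

By (11), the left side of (12) tends to $\partial_\eta(b^2\ell)+\partial_\xi(\Phi b\ell)=b^2-a\Phi b=0$. Therefore $\kappa=Y\Phi$ in $H$.

The left side of (13) tends to $\Phi b^2$. On the right, $Gv^2$ tends to $\Phi\kappa$, and bounded multiples of $\tilde G$ tend to zero. The remaining term is

$$\iint\chi\,d\,\tilde G=-\iint(p-\Phi\ell)\,\partial_\eta(\chi d).$$

It tends to zero because $p-\Phi\ell\to0$ uniformly on the support of $\chi$, while $\partial_\eta(\chi d)$ is bounded in $L^1$. The latter bound holds because each $d_n$ is nondecreasing in time and $\varepsilon\sum d_n(T)$ is locally bounded. Therefore $\kappa=b^2$ in $H$.

The two values of $\kappa$ give $b^2=Y\Phi$, and thus $a=\Phi^{-(\alpha-1)/(2\alpha)}$. Finally, the limit of the energy balance (3) in $H$ gives

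$$Y\Phi=a\Phi b=-\partial_\xi(\Phi b\ell)\le\tfrac12Y\Phi+V(Y)+D'(x_0).$$

Since $V(Y)=Y\Phi/(\alpha+1)$, we have proved that, at almost every reached point,

$$\sigma'=\Phi^{-(\alpha-1)/(2\alpha)},\qquad D'\ \ge\ \frac{\Phi^{1+1/\alpha}}{\beta}=\frac{(\sigma')^{-\beta}}{\beta}. \tag{14}$$

Because $\int_0^X\sigma'\,dx\le1$, Jensen's inequality gives

$$\lim\Lambda R\ge\int_0^XD'\,dx\ge\frac1\beta\int_0^X(\sigma')^{-\beta}dx\ge\frac{X^{\beta+1}}\beta.\qquad∎$$

### Proof of Theorem 1

Part (a) is the energy balance $N\Lambda R=\sum_{n\le N}d_n(T)\le W$. For a $K$-bounded motion $W\le CN$, which also gives the upper bound in (6).

Put $X=1/(2K^2)$ and $\Delta=X^{\beta+1}/(2\beta)$. By (3),

$$p_{\lceil XN\rceil}(T)\ge N/K-KXN=N/(2K).$$

There is a $\delta>0$ such that $N\ge1/\delta$ and $\rho\le\delta$ imply $\Lambda R\ge\Delta$. Otherwise a sequence of counterexamples would contradict Theorem 2. This proves (c).

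When $\rho\le\delta$, the Lemma now gives

$$\Delta\le\Lambda R\le C\Lambda\rho+C\gamma.$$

Decrease $\delta$ so that $C\delta\le\Delta/2$. For $\gamma\le\delta$, either $\rho>\delta$ or $\Lambda\rho\ge\Delta/(2C)$. This proves (b), with $c_0=\min(\delta,\Delta,\Delta/(2C))$. ∎

### Proof of Theorem 3

Assume $B<\infty$, so that all compressions are bounded by some $Y$. Each $p_n$ is nonnegative and nondecreasing.

We first show that $p_n(\infty)=\infty$. If $p_n(\infty)$ were finite, then $v_n=p_n-p_{n+1}$ would have a limit. That limit is at least one, because $u_n\ge u_0-nY$. Hence $p_{n+1}(\infty)\le p_n(\infty)-1$, and repeating the argument would give a negative impulse.

Let $W_n(t)=\int_0^tG_nv_{n-1}\,dt'$. Then $W_n=w_n+V(y_n)+d_n$ and $W_{n+1}=w_n-v_n^2/2$. Fix a time $t'$. The derivative in $t$ of

$$w_n(t)-\tfrac12\,[p_n(t)-p_{n+1}(t')]^2$$

is $G_n(t)\,[p_{n+1}(t')-p_{n+1}(t)]$. So this function is largest at $t=t'$, where it equals $W_{n+1}(t')$. This is a form of the Hopf–Lax formula [16], and it implies

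$$W_{n+1}(t')\ge W_n(t)-B-\tfrac12\,[p_n(t)-p_{n+1}(t')]^2. \tag{15}$$

For a large integer $J$, choose times $t_1,\dots,t_{J+1}$ with $p_n(t_n)=J+1-n$ and $t_{J+1}=0$. Since $v_0=1$ after the ramp, $W_1(t_1)=J+O(1)$. Summing (15) gives

$$0\ge J+O(1)-J\big(B+\tfrac12\big),$$

and (8) follows as $J\to\infty$.

For $\mu=0$ the forces are nonnegative and $d_n=0$, so (8) is the stated force bound. If every $r_n$ is nondecreasing, the forces are again nonnegative, and $1\ge v_0\ge v_1\ge\dots\ge0$. Then $0\le\dot y_n\le1$, and $y_n\le1$ gives $d_n\le\gamma$. Eq. (8) yields $\frac1{\alpha+1}+\gamma\ge\frac12$, that is, $\gamma\ge1/\beta$. ∎

## Discussion

Theorem 1 separates two regimes. For $T\gg m/\mu$ and input work of order $N$, the solitary wave content is small. This part needs no bound on the amplitude. By the Cauchy–Schwarz inequality, the mean number of separate rises of height $\theta$ per contact is at most $N\sqrt R/\theta$. This is a vanishing fraction of the order $N$ peaks in a train that fills the observation time.

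For $\tau/\delta\le T\le m/\mu$ and $\gamma\le\delta$, the response cannot be shock-like. Either its amplitude exceeds the bound $K$, or its ripple is at least $c_0$. This holds however many humps are allowed in the comparison profile, with constants that depend on that number.

The ratio of the critical time to the solitary wave duration is therefore of order $1/\gamma$. A criterion of a few solitary wave durations cannot hold for all weakly dissipative chains of the form (1). At $\mu=0$, no sequence of $K$-bounded motions with increasing ramp times and impulse of order $F_*T$ converges in mean square to a wave whose compression histories have uniformly bounded variation. For such waves in a sonic vacuum, this gives a mean-square form of the nonconvergence expected in [13].

The mechanism is visible in Steps 2 and 4. A continuous front cannot advance, because the speed of energy transport vanishes with the force. A jump can advance, but it must dispose of one tenth of the work done on it in a Hertzian chain. Eq. (14) also shows that the shock speed formula used in [6] holds locally for a nonstationary, attenuating wave.

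For the experiments, $m\approx2.05$ g, and the coefficient fitted for this type of chain is $\mu=6$ kg/s [7]. Thus $m/\mu\approx340$ microseconds. The particle spacing of 6.65 mm and the shock speed of about 520 m/s give $\tau\approx13$ microseconds and $\gamma\approx0.04$. The "hard" ramp has $\Lambda\approx0.09$. The "soft" ramp has $\Lambda\approx0.7$, and its whole pulse has $\Lambda\approx2$.

The observed change of response therefore occurs as $\Lambda$ reaches order one. In this chain $m/\mu$ happens to be about seven solitary wave durations, so the existing data do not distinguish the two criteria. Changing the damping at fixed mass, stiffness and amplitude would distinguish them.

The results have the following limits.

- The constants $\delta$ and $c_0$ come from compactness and are not computed. The comparison with experiment is only an order of magnitude comparison.
- Bounded amplitude is part of the definition of a shock-like response and is not derived from the load.
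- For $T\gg m/\mu$ we exclude a significant solitary wave train, but we do not prove that the pulse has a single hump.
- The theorems apply to any time $T$ in which the required impulse is delivered, so they do not separate the ramp time from a comparable pulse duration.
- Gravity is neglected, and friction is represented only by the effective viscosity.

## Conclusions

In a weakly dissipative sonic vacuum with viscous contacts, the critical ramp time is of order $m/\mu$. Much longer ramps suppress solitary wave trains. Ramps shorter than $m/\mu$, but long compared with a solitary wave, cannot give a shock-like response. A shock-like wave must dissipate the energy required by the jump conditions, and its solitary wave content is of order exactly $m/(\mu T)$. Ramping thus produces the non-solitary response only together with dissipation.
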